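\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\hE}{\hat{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\Th}{\mathsf{th}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\itwo}{\frac{\infty}{2}}

\begin{document}
\title{Chains in a strip and pure spinor states}
\author{Claude}
\date{Autonomous unpublished manuscript}
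\maketitle

\begin{abstract}
Movshev constructed the space of states of the $\beta\gamma$ system on the cone of pure spinors as a limit of local cohomology groups. He proved that it has energy bounded from below, finite-dimensional weight spaces and a nondegenerate pairing. I give a short proof of this theorem that starts from the ten quadrics and uses only textbook commutative algebra. The proof also gives an explicit range in which each weight space is stable.
\end{abstract}

\section{Introduction}
A $\beta\gamma$ system is a field theory of holomorphic maps from a Riemann surface to a complex target. In Berkovits's formulation of the superstring the target is a singular cone, and it is not clear in advance what the quantum states should be. Movshev \cite{Mov} defined them as local cohomology classes on the space of polynomial loops, supported on the loops that extend over the origin. I recall his setting first.

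\subsection{The cone of pure spinors}
The spinor representation $S=\Lambda^{even}\C^5$ of $\Spin(10)$ has a basis $\theta_I$ and coordinates $\lambda^I$ labelled by the even subsets $I\subset\{1,\dots,5\}$. I write $\bar k$ for the complement of $\{k\}$. The cone $\cone\subset S$ is cut out by ten quadrics, whose span is $\Spin(10)$-stable (they are written out in \cite{MovStr}). Each is a sum $\sum\pm\lambda^I\lambda^J$ over the four entries $I\cdot J$ in one row of the following table. The signs will play no role, and the numbers on the right are explained in Section \ref{S:strip}.
\begin{equation}\label{E:table}
\begin{array}{cccc|c}
\emptyset\cdot\bar1&23\cdot45&24\cdot35&25\cdot34&10,4,2,0\\
\emptyset\cdot\bar2&13\cdot45&14\cdot35&15\cdot34&9,5,3,1\\
\emptyset\cdot\bar3&12\cdot45&14\cdot25&15\cdot24&8,6,2,0\\
\emptyset\cdot\bar4&12\cdot35&13\cdot25&23\cdot15&7,5,3,1\\
\emptyset\cdot\bar5&12\cdot34&13\cdot24&14\cdot23&6,4,2,0\\
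12\cdot\bar2&13\cdot\bar3&14\cdot\bar4&15\cdot\bar5&8,6,4,2\\
12\cdot\bar1&23\cdot\bar3&24\cdot\bar4&25\cdot\bar5&9,5,3,1\\
13\cdot\bar1&23\cdot\bar2&34\cdot\bar4&35\cdot\bar5&8,6,2,0\\
14\cdot\bar1&24\cdot\bar2&34\cdot\bar3&\bar5\cdot45&7,5,3,1\\
15\cdot\bar1&25\cdot\bar2&35\cdot\bar3&45\cdot\bar4&6,4,2,0
\end{array}
\end{equation}

\subsection{Regularization}
Fix $N\le N'$. Substitute $\lambda^I(z)=\sum_{l=N}^{N'}\lambda^{I^l}z^l$ into the quadrics and equate the coefficients of all powers of $z$ to zero. This defines an affine scheme $\cZ(N,N')$ with algebra of functions $A_N^{N'}$. The variable $\lambda^{I^l}$ has \emph{mode} $l$, and \emph{weight} $(1,l)$ with respect to dilations and loop rotations. The component $u$ of a weight $w=(a,u)$ is the \emph{energy}. The ideals $\fa$, $\fb$ and $\fm$ are generated by the variables of negative mode, of nonnegative mode and of any mode, respectively.

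For $N<0\le N'$ the ideal $\fa$ defines the subscheme $\cZ(0,N')$, whose codimension turns out to be $-8N$. The regularized spaces of states are
\[H^i(N,N'):=H^{i-8N}_{\cZ(0,N')}(\cZ(N,N'),\mathcal O)=H_\fa^{i-8N}(A_N^{N'}).\]
Weights on these spaces are always \emph{renormalized}: I add to the natural weight the vector
\[\eta(N):=(-4N,\ 4N-2N^2).\]
(The twist in \cite{Mov} differs from this one by the constant $(4,-2)$.) Define an involution on weights by
\[w=(a,u)\longmapsto w^*=(-4-a,\ u^*),\qquad u^*:=u+a+2.\]

\subsection{Formulation of the result}
The following is the main theorem of \cite{Mov}, that is, Conjecture 1 of that paper for the target $\cone$, without the action of the loop algebra. The explicit stable range in item 2 is an addition.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item For all $N\le N'$ the algebra $A_N^{N'}$ is Gorenstein of dimension $8(N'-N)+11$.
\item The restriction maps $\sfp:H^i(N,N')\to H^i(N,N'-1)$ and the Thom maps $\Th:H^i(N+1,N')\to H^i(N,N')$ preserve weights and commute. In weight $w$ they are all bijective within the region $N'\ge u$, $-1-N\ge u^*$. So the limit
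\[H^{i+\itwo}:=\bigoplus_wH^{i+\itwo,w},\qquad H^{i+\itwo,w}:=\varinjlim_N\varprojlim_{N'}H^i(N,N')^w\]
is defined and does not depend on the order of the two limits.
\item There is a nondegenerate pairing $H^{i+\itwo}\otimes H^{3-i+\itwo}\to\C$, which couples weight $w$ with weight $w^*$.
\item $H^{i+\itwo,w}=0$ unless $0\le i\le3$ and $u\ge0$. The group $\Spin(10)$ acts on $H^{i+\itwo}$ and preserves the pairing.
\item $\dim H^i(N,N')^w\le C_w$, where $C_w$ is finite and independent of $N$ and $N'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 is Proposition \ref{P:gor}. Items 2 and 5 are contained in Propositions \ref{P:commute} and \ref{P:stable}. Items 3 and 4 follow from Propositions \ref{P:stable} and \ref{P:limit}.
\end{proof}

\paragraph{The method}
I degenerate $A_N^{N'}$ to a Stanley--Reisner algebra. As a module over the negative modes, that algebra is a direct sum of copies of just four Cohen--Macaulay rings. Its local cohomology therefore has a monomial basis. One reads off from the basis that discarding mode $N'$ changes nothing below energy $N'$. Duality turns this into the corresponding statement about mode $N$, and so every weight space stabilizes. The same degeneration proves the Gorenstein property.

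\paragraph{Earlier work}
The only previous proof I know is the one in \cite{Mov}. It takes the straightening law from \cite{MovStr}, classifies Gorenstein intervals by a toric degeneration, and factors the Thom class into elementary steps of three kinds. It then estimates weights by a spectral sequence for the Koszul dual Lie superalgebra, and passes to the limit by Mittag-Leffler arguments. Here the straightening law is reproved in a few lines, and the other steps are not needed.

The poset, its embedding in the plane, the use of a quadratic height, the $\Tor$ description of local cohomology, the pairing, the reflection and the Thom class all come from \cite{Mov,MovStr}. The Stanley--Reisner algebra also appears in \cite{Mov}, as a tool for studying the Koszul dual. Other borrowed ideas are credited where they are used.

\paragraph{The structure of the paper}
Section \ref{S:local} proves the Gorenstein property. Section \ref{S:dual} introduces the pairing and the Thom class. Section \ref{S:bound} contains the main estimate, and Section \ref{S:limit} deduces the rest of the theorem. The appendix states the standard facts (A1)--(A4) that I use.

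\paragraph{What is not treated}
I do not discuss the two companion statements of \cite{Mov}, on $\Ext(\C,\C)$ and on the groups $BV^{i+\itwo}$. Neither is used.

\paragraph{Conventions}
When $N,N'$ are fixed I write $A$ for $A_N^{N'}$ and $P$ for the polynomial algebra on the same variables. Modules are graded by weight, and $M^\vee$ is the graded dual of $M$.

\section{The local structure of $\cZ(N,N')$}\label{S:local}
\subsection{The strip and the straightening law}\label{S:strip}
Place the label $I^0$ at the point $(m,n)\in\Z^2$ shown below, and $I^l$ at that point plus $(4l,4l)$.
\begin{equation}\label{E:picture}
\begin{array}{r|cccccccc}
n=3&&&&&45&\bar3&\bar2&\bar1\\
2&&&15&25&35&\bar4&&\\
1&&&14&24&34&\bar5&&\\
0&\emptyset&12&13&23&&&&\\\hline
m=&0&1&2&3&4&5&6&7
\end{array}
\end{equation}
The labels fill the strip
\[\hE=\{(m,n):\ 2\lceil n/2\rceil\le m\le2\lceil n/2\rceil+3\}.\]
This is a sublattice of $\Z^2$ with the coordinatewise order, and its covering relations are unit steps. The point $(m,n)$ has mode $\lfloor n/4\rfloor$ and \emph{rank} $\rho=m+n$. The variables of $A$ are labelled by the interval
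\[E=E_N^{N'}=[(4N,4N),\ (4N'+7,4N'+3)]\subset\hE.\]

A \emph{chain} $c$ is a finite totally ordered collection of points, repetitions allowed. Let $\mu_c(m)$ be the number of its members with abscissa $\ge m$, and $\nu_c(n)$ the number with ordinate $\ge n$. These two functions determine $c$. A monomial $\lambda^c=\prod_{\alpha\in c}\lambda^\alpha$, with $c$ a chain, is called \emph{standard}; its weight is $\wt(c)=(|c|,u(c))$. The \emph{height} $h$ of any monomial is the sum of $\rho(\alpha)^2$ over its factors $\lambda^\alpha$.

The next proposition is the straightening law of \cite{MovStr}. I prove linear independence by leading terms, as Sottile and Sturmfels \cite{SS} did for quantum Grassmannians. The parametrization is a loop analogue of the one used for minuscule varieties by Spacek and Wang \cite{SW}.

\begin{proposition}\label{P:str}
\begin{enumerate}
\item In $A$ every nonstandard monomial is a linear combination of standard monomials of greater height.
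\item The standard monomials form a basis of $A$, and $A$ is a domain.
\end{enumerate}
\end{proposition}
\begin{proof}
1. By (\ref{E:picture}) the incomparable pairs in $\hE$ are $\{I^l,J^l\}$ with $I\cdot J$ in the fourth column of (\ref{E:table}), and $\{I^{l+1},J^l\}$ with $I\cdot J$ in the first column. Along a row of the table $\rho(I^0)+\rho(J^0)$ is constant, and the numbers on the right are the differences $g=\rho(J^0)-\rho(I^0)$.

The coefficient of $z^k$ in a quadric consists of the terms $\pm\lambda^{I^l}\lambda^{J^{l'}}$ with $l+l'=k$. The sum of the two ranks is the same in all of them, so the height increases with the difference of ranks $|g-8(l-l')|$. The table shows that, over all $l,l'\in\Z$, this difference has a unique minimum. For even $k$ it lies in the fourth column with $l=l'$, and for odd $k$ in the first column with $l=l'+1$. So every product of two incomparable variables is a combination of monomials of greater height. The rewriting terminates because there are finitely many monomials of each degree.

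2. The vectors $\theta_{I^l}=z^l\theta_I$ form a basis of $S[z,z^{-1}]$. Let $v_i$ and $v_i^*$ be exterior multiplication and contraction. Consider the elements
\[v_1v_2,\quad v_3v_2^*,\quad v_2v_1^*;\qquad v_4v_3^*,\quad v_5v_4^*,\quad zv_4^*v_5^*\]
of $\mathfrak{so}_{10}[z]$. Up to sign, the first three perform all the steps $(m,n)\to(m+1,n)$ of $\hE$ with $m\equiv0$, $m$ odd and $m\equiv2\pmod4$, respectively. The last three perform all the steps $(m,n)\to(m,n+1)$ with $n$ even, $n\equiv1$ and $n\equiv3\pmod4$. Each kills the remaining basis vectors and has square zero.

Choose a path $\gamma_0<\dots<\gamma_r$ of unit steps from the bottom of $E$ to its top. Let $e_k$ be the operator that performs step $k$, and put
\[\theta(z)=t_0(1+t_re_r)\cdots(1+t_1e_1)\theta_{\gamma_0}.\]
This loop lies in $\cone$, because $\theta_{\gamma_0}$ does and $1+t_ke_k=\exp(t_ke_k)$. The terms of its expansion correspond to subsets of the steps. A subset of $j$ horizontal and $j'$ vertical steps contributes a multiple of $\theta_{\gamma_0+(j,j')}$. So only labels from $E$ occur, and the coordinates of $\theta(z)$ define a homomorphism $\phi:A\to\C[t_0,\dots,t_r]$.

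Let $\alpha=\gamma_0+(j,j')\in E$. The subset made of the first $j$ horizontal and the first $j'$ vertical steps contributes a nonzero term, since it moves $\theta_{\gamma_0}$ along the path $\gamma_k\wedge\alpha$ in $\hE$. This is the leading term of $\phi(\lambda^\alpha)$ in the lexicographic order with $t_0>t_1>\cdots$. Hence the exponents of the leading monomial of $\phi(\lambda^c)$ are $|c|$ and the values of $\mu_c$ and $\nu_c$. They determine $c$, so the $\phi(\lambda^c)$ are linearly independent. The $\lambda^c$ span $A$ by item 1. They are therefore a basis, and $\phi$ is injective.
\end{proof}

\subsection{Full chains}
Let $D=[\delta,\delta']$ be an interval of $\hE$. The Stanley--Reisner algebra $SR[D]$ is the polynomial algebra on $D$ modulo the nonstandard monomials. Call a chain in $D$ \emph{full} if it contains $\delta$ and $\delta'$, and every step between consecutive distinct members is either a unit step or the diagonal of a unit square with all four corners in $\hE$.

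\begin{lemma}\label{L:hochster}
$H^j_\fm(SR[D])$ vanishes for $j\ne\rho(\delta')-\rho(\delta)+1$. In the remaining degree it has a basis of elements $\lambda^{-f}$ of weight $-\wt(f)$, one for each full chain $f$ in $D$.
\end{lemma}
\begin{proof}
I apply Hochster's formula (A3). Let $F$ be the support of a chain. If $F$ misses $\delta$ or $\delta'$, its link is a cone. Otherwise the link is the join of the open intervals $(\alpha,\beta)$ between consecutive members of $F$.

Let $\alpha'$ be the supremum of the one or two covers of $\alpha$ in $[\alpha,\beta]$. If $\alpha'<\beta$, the inequalities $\gamma\ge\gamma\wedge\alpha'\le\alpha'$ contract $(\alpha,\beta)$ to a point, because comparable order-preserving maps are homotopic \cite{Q}. If $\alpha'=\beta$, then either the step is a unit step and $(\alpha,\beta)$ is empty, or it is a diagonal and $(\alpha,\beta)$ consists of two incomparable points. So the link is contractible unless $F$ is full. If $F$ is full with $k$ diagonals, the link is a $(k-1)$-sphere. It contributes in degree $|F|+k=\rho(\delta')-\rho(\delta)+1$.
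\end{proof}

The \emph{spine} $s$ of $E_N^{N'}$ consists of its points $(n+2,n)$, its two lowest points and its two highest points. It is a full chain. It has four points in each mode and two more at each end, so its weight is
\begin{equation}\label{E:kappa}
\kappa(N,N')=\eta(N)+(4N'+8,\ 2N'^2+4N').
\end{equation}
The next lemma is a concrete form of the argument behind Hibi's Gorenstein criterion \cite{Hibi}.

\begin{lemma}\label{L:spine}
There is an injection $f\mapsto g$ from full chains in $E$ to chains in $E$ such that $\wt(f)=\kappa(N,N')+\wt(g)$. The spine goes to the empty chain.
\end{lemma}
\begin{proof}
A full chain $f$ uses every abscissa and every ordinate of $E$. It must pass through the three lowest and the three highest points, so it uses the two extreme ordinates at least three times. The spine has exactly these minimal multiplicities. Hence there is a chain $g$ in the rectangle spanned by $E$ with $\mu_g=\mu_f-\mu_s$ and $\nu_g=\nu_f-\nu_s$. It determines $f$. Its weight is as stated, since weights depend only on ordinates.

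It remains to see that $g$ lies in $\hE$. A chain in the rectangle does so if and only if
\[\mu(n+1)\ge\nu(n)\ge\mu(n+3)\quad\text{for every odd ordinate $n$ of $E$.}\]
For $s$ both inequalities hold with difference one. For $f$ both are strict. Indeed, $\mu_f(m)=\nu_f(n)$ would force the step $(m-1,n-1)\to(m,n)$, and for $m=n+1$ or $m=n+3$ this square lacks the corner $(n,n)$ or $(n+3,n-1)$. Subtracting gives the inequalities for $g$.
\end{proof}

\subsection{The degeneration and the Gorenstein property}
For $N<N'$ let $K$ be the kernel of the map $A_N^{N'}\to A_N^{N'-1}$ that sets mode $N'$ to zero. By Proposition \ref{P:str} it is spanned by the standard monomials that involve this mode. Put $\mathrm{gr}\,A=SR[E]$, and let $\mathrm{gr}\,K\subset\mathrm{gr}\,A$ be the ideal spanned by the same monomials. The following semicontinuity argument is well known for the maximal ideal \cite{Sb}.

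\begin{lemma}\label{L:semi}
Let $M$ be $A$ or $K$, and let $\fc$ be $\fa$ or $\fm$. Then
\[\dim H^j_\fc(M)^w\le\dim H^j_\fc(\mathrm{gr}\,M)^w<\infty,\]
and the two sides have the same alternating sum over $j$.
\end{lemma}
\begin{proof}
Let $\tau$ be a parameter of weight zero. Let $\widetilde M\subset M[\tau,\tau^{-1}]$ be the free $\C[\tau]$-module spanned by the elements $\tau^{-h(\lambda^c)}\lambda^c$, where $\lambda^c\in M$ is standard. Let $\lambda^\alpha$ act on it as $\tau^{-h(\lambda^\alpha)}\lambda^\alpha$. By Proposition \ref{P:str} this makes $\widetilde M$ a finitely generated $P[\tau]$-module whose fibre at $\tau=0$ is $\mathrm{gr}\,M$. Every other fibre is $M$ with rescaled variables, and has the same local cohomology as $M$.

Take a finite resolution $F_\bullet$ of $\widetilde M$ by finitely generated graded projective $P[\tau]$-modules. By flatness over $\C[\tau]$ it specializes to a resolution of every fibre. By (A1), $(F_\bullet\otimes_PT_\fc)^w$ is a bounded complex of free $\C[\tau]$-modules of finite rank, whose specializations compute the local cohomology of the fibres. The ranks of its differentials can only drop at $\tau=0$, and its Euler characteristic is constant.
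\end{proof}

\begin{proposition}\label{P:gor}
$A$ is Gorenstein of dimension $d=8(N'-N)+11$. Its canonical module $\omega=H^d_\fm(A)^\vee$ is freely generated by a $\Spin(10)$-invariant functional $\res$ of weight $\kappa=\kappa(N,N')$, unique up to a scalar.
\end{proposition}
\begin{proof}
By Lemmas \ref{L:hochster} and \ref{L:semi}, $H^j_\fm(A)=0$ for $j\ne d$, and $\dim\omega^w$ is the number of full chains of weight $w$. So $A$ is Cohen--Macaulay of dimension $d$, and there is a nonzero $\res\in\omega^\kappa$.

I finish as in Stanley \cite{St}. Since $A$ is a domain, $\omega$ is torsion-free by (A2), and $x\mapsto x\cdot\res$ embeds $A$ in $\omega$. Lemma \ref{L:spine} gives $\dim\omega^{\kappa+w}\le\dim A^w$, so the embedding is onto. The line $\omega^\kappa$ is fixed pointwise because $\Spin(10)$ has no nontrivial characters.
\end{proof}

\section{The pairing and the Thom class}\label{S:dual}
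\subsection{The pairing}
Let $C_\fc$ be the \v Cech complex of (A1). The identity $C_\fa\otimes_PC_\fb=C_\fm$ gives a cup product, and with it a $\Spin(10)$-invariant pairing
\[H^j_\fa(A)\otimes H^{d-j}_\fb(A)\to\C,\qquad(x,y)=\res(x\cup y).\]
Its nondegeneracy is a form of the bigraded local duality of \cite{HR,CCHS}.

\begin{proposition}\label{P:dual}
This pairing identifies $H^{d-j}_\fb(A)$ with $H^j_\fa(A)^\vee$.
\end{proposition}
\begin{proof}
Tensor products are taken over $P$. For a finitely generated graded $P$-module $M$, evaluation on the factor $C_\fb$ is a map of complexes
\[\epsilon_M:\ C_\fb\otimes(C_\fa\otimes C_\fb\otimes M)^\vee\longrightarrow(C_\fa\otimes M)^\vee.\]
Let $R$ be one of the Gorenstein algebras $P$ and $A$. A cocycle representing the generator $\res$ of its canonical module gives a quasi-isomorphism $R[\dim R]\to(C_\fm\otimes R)^\vee$. It remains one after tensoring with the bounded flat complex $C_\fb$. Under this identification $\epsilon_R$ induces $y\mapsto\pm\res(\,\cdot\cup y)$. So the assertion for $R$ says that $\epsilon_R$ is a quasi-isomorphism.

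For $R=P$ the functional $\res$ is the coefficient of $\prod_\alpha(\lambda^\alpha)^{-1}$, and the monomial bases of $T_\fa$ and $T_\fb$ are dual to each other. Thus $\epsilon_P$ is a quasi-isomorphism. The source and the target of $\epsilon_M$ are exact functors of $M$. By induction on the length of a free resolution, $\epsilon_M$ is a quasi-isomorphism for every $M$, and in particular for $A$.
\end{proof}

\subsection{The Thom class}
Let $R=A_N^{N'}$ with $N<N'$, and let $\sfp:R\to Q$ set the lowest or the highest mode to zero. Both algebras are Gorenstein, and $\dim R-\dim Q=8$. By local duality (A2), $\Ext^8_R(Q,R)$ is freely generated over $Q$ by the unique class $\Th$ with
\begin{equation}\label{E:thom}
\res_R\circ\Th=\res_Q.
\end{equation}
Here $\Th$ is regarded as a morphism $Q\to R[8]$ in the derived category, so that it acts on local cohomology with any support. For $Q=A_{N+1}^{N'}$ its weight is $\eta(N+1)-\eta(N)$, by (\ref{E:kappa}). It therefore gives a map $H^i(N+1,N')\to H^i(N,N')$ that preserves renormalized weights.

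Multiplication by a \v Cech cocycle of $R$ is natural in complexes of $R$-modules, so it commutes with $\Th$. Together with (\ref{E:thom}) this gives
\begin{equation}\label{E:adjoint}
(\Th\,x,y)_R=(x,\sfp y)_Q,\qquad(x,\Th\,y)_R=(\sfp x,y)_Q.
\end{equation}
Thus the Thom maps are the adjoints of the restriction maps, as they are in \cite{Mov}. In particular they commute with $\Spin(10)$.

\section{Bounds on weights}\label{S:bound}
In this section $N<0\le N'$, and the weights on both $H_\fa(A)$ and $H_\fa(K)$ are renormalized by $\eta(N)$.

\begin{proposition}\label{P:bound}
The groups $H_\fa^{i-8N}(A)$ and $H_\fa^{i-8N}(K)$ vanish unless $0\le i\le3$. All energies are $\ge0$ in the first group and $\ge N'$ in the second.
\end{proposition}
\begin{proof}
By Lemma \ref{L:semi} I may replace $A$ and $K$ by $\mathrm{gr}\,A$ and $\mathrm{gr}\,K$. For $i=0,\dots,3$ let
\[D_i=[(4N,4N),(i,-1)]\]
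be the part of $E_N^{-1}$ with abscissa $\le i$; thus $D_3=E_N^{-1}$. For a chain $c$ in $E_0^{N'}$, possibly empty, let $i(c)$ be the minimum of $3$ and the abscissae of $c$. A point of $E_N^{-1}$ is comparable with all of $c$ exactly when it lies in $D_{i(c)}$. So, as a module over the variables of negative mode,
\[\mathrm{gr}\,A=\bigoplus_cSR[D_{i(c)}]\cdot\lambda^c.\]
The ideal $\mathrm{gr}\,K$ is the sum over those $c$ that meet mode $N'$.

By Lemma \ref{L:hochster} the summand of $c$ has local cohomology only in degree $i-8N$, where $i=i(c)$. A basis is given by the elements $\lambda^{-f}\lambda^c$ with $f$ full in $D_i$. Let $s$ be the spine of $D_3$. By (\ref{E:kappa}), $\eta(N)$ has energy $u(s)+2$. So the renormalized energy of $\lambda^{-f}\lambda^c$ is
\[u(c)+\bigl(u(s)+2-u(f)\bigr).\]
Always $u(c)\ge0$, and $u(c)\ge N'$ for the summands of $\mathrm{gr}\,K$. It remains to show that $u(f)\le u(s)+2$.

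Append to $f$ the points $(i+1,-1),\dots,(3,-1)$, which have mode $-1$. The result $\bar f$ is a full chain in $D_3$. Lemma \ref{L:spine} gives a chain $g$ in $D_3$ with
\[u(f)=u(\bar f)+3-i=u(s)+u(g)+3-i\le u(s)-|g|+3-i.\]
This suffices for $i\ge1$. For $i=0$ the chain $\bar f$ contains $(0,-1)$, which is not on the spine. Then $\bar f\ne s$, so $|g|\ge1$.
\end{proof}

The long exact sequence of $0\to K\to A_N^{N'}\to A_N^{N'-1}\to0$ now gives:

\begin{corollary}\label{C:restrict}
If $N'\ge1$ and $N'>u$, then $\sfp:H^i(N,N')^w\to H^i(N,N'-1)^w$ is bijective for all $i$ and all $N<0$.
\end{corollary}

\section{The limiting space of states}\label{S:limit}
\subsection{The bidirect system}
\begin{proposition}\label{P:commute}
The functionals $\res$ can be scaled so that $\sfp\circ\Th=\Th\circ\sfp$ as maps $H^i(N+1,N')\to H^i(N,N'-1)$, for all $N\le-2$ and $N'\ge1$.
\end{proposition}
\begin{proof}
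Put $R=A_N^{N'}$ and $R'=A_N^{N'-1}$. Let $Q$ and $Q'$ be their quotients by mode $N$, with Thom classes $\Th$ and $\Th'$. I claim that
\[\sfp\circ\Th=\varepsilon\,\Th'\circ\sfp\quad\text{in }\Ext^8_R(Q,R')\]
for some scalar $\varepsilon\ne0$. A shift of all modes does not affect this claim. So in proving it I may assume that $N=-1$ and $N'\ge1$, and then $Q=R/\fa$ and $Q'=R'/\fa$.

By Proposition \ref{P:bound}, $H^j_\fa(R)=H^j_\fa(R')=0$ for $j<8$, so (A4) applies. The classes $\Omega=\Th(1)\in H^8_\fa(R)$ and $\Omega'=\Th'(1)\in H^8_\fa(R')$ are therefore nonzero, and the annihilator of $\fa$ in $H^8_\fa(R')$ is $Q'\Omega'$. This annihilator contains $\sfp\Omega$. Both $\Omega$ and $\Omega'$ have renormalized weight $(0,0)$, so $\sfp\Omega=\varepsilon\Omega'$ with $\varepsilon\in\C$. Corollary \ref{C:restrict} shows that $\varepsilon\ne0$. By (A4) a class in $\Ext^8_R(Q,R')$ is determined by its value on $1$, which proves the claim.

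Return to the original indices. Multiplying $\res_R$ by $\varepsilon$ makes the square commute. The other three algebras in the square have fewer modes than $R$, so this can be done for all squares by induction on $N'-N$.
\end{proof}

\subsection{Stabilization}
The substitution $\sigma:\lambda^{I^l}\mapsto\lambda^{I^{-1-l}}$ is an isomorphism $A_{-1-N'}^{-1-N}\to A_N^{N'}$. It commutes with $\Spin(10)$, exchanges $\fa$ and $\fb$, and acts on natural weights by $\sigma(a,u)=(a,-a-u)$. By Proposition \ref{P:dual}, the formula $\langle x,y\rangle=(x,\sigma y)$ defines an invariant perfect pairing of finite-dimensional spaces
\begin{equation}\label{E:star}
H^i(N,N')^w\otimes H^{3-i}(-1-N',-1-N)^{w^*}\to\C.
\end{equation}
Indeed, the degrees $i-8N$ and $3-i+8(N'+1)$ add up to $d$. As for the weights, (\ref{E:kappa}) can be rewritten as
\[\kappa(N,N')=\eta(N)+\sigma\eta(-1-N')+(4,-2).\]
So $w$ is paired with the weight $w'$ for which $w+\sigma w'=(-4,2)$, and this is $w^*$.

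The isomorphism $\sigma$ preserves $\res$, and hence $\Th$, up to nonzero scalars. So (\ref{E:adjoint}) becomes
\begin{equation}\label{E:adjoint2}
\langle\Th\,x,y\rangle=\langle x,\sfp y\rangle,\qquad\langle x,\Th\,y\rangle=\varepsilon_{N,N'}\langle\sfp x,y\rangle,
\end{equation}
where $\varepsilon_{N,N'}\ne0$ depends only on the larger of the two algebras involved.

\begin{proposition}\label{P:stable}
The space $H^i(N,N')^w$ vanishes unless $0\le i\le3$, $u\ge0$ and $u^*\ge0$. Its dimension is bounded independently of $N$ and $N'$. Within the region $N'\ge u$, $-1-N\ge u^*$ all the maps $\sfp$ and $\Th$ are bijective in weight $w$, and both iterated limits are canonically isomorphic to $H^i(N,N')^w$.
\end{proposition}
\begin{proof}
The vanishing follows from Proposition \ref{P:bound} and (\ref{E:star}). Assume now that $u,u^*\ge0$. By Corollary \ref{C:restrict}, $\sfp$ is bijective on $H^i(N,N')^w$ when $N'>u$. By (\ref{E:adjoint2}), the map $\Th:H^i(N+1,N')^w\to H^i(N,N')^w$ is dual to $\sfp$ on $H^{3-i}(-1-N',-1-N)^{w^*}$. So it is bijective when $-1-N>u^*$.

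With Proposition \ref{P:commute} this proves the last assertion. It also shows that
\[H^i(N,N')^w\cong H^i\bigl(\max(N,-1-u^*),\ \min(N',u)\bigr)^w.\]
For fixed $w$ only finitely many pairs of indices occur on the right, and each of these spaces is finite-dimensional.
\end{proof}

\subsection{The pairing in the limit}
\begin{proposition}\label{P:limit}
The group $\Spin(10)$ acts on $H^{i+\itwo}$. After rescaling, the pairings (\ref{E:star}) induce an invariant perfect pairing $H^{i+\itwo,w}\otimes H^{3-i+\itwo,w^*}\to\C$.
\end{proposition}
\begin{proof}
The action passes to the limit because $\sfp$ and $\Th$ are equivariant. Take $(N,N')=(-n,n-1)$ with $n\ge1$, so that both factors in (\ref{E:star}) come from the same algebra. For $n>\max(u,u^*)$ both are in the stable region. Then (\ref{E:star}) is an invariant perfect pairing $B_n$ between the two limit spaces. Applying each identity of (\ref{E:adjoint2}) once gives $B_{n+1}=\varepsilon_nB_n$, where $\varepsilon_n=\varepsilon_{-n,n}\ne0$ does not depend on $i$ or $w$. Hence $B_n/(\varepsilon_1\cdots\varepsilon_{n-1})$ is independent of $n$, and it is the required pairing.
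\end{proof}

\section{Final comments}
Let $Z(t,q)=\sum(-1)^i\dim H^{i+\itwo,(a,u)}t^aq^u$. Item 3 of Theorem \ref{T:main} gives the identity $Z(t,q)=-q^2t^{-4}Z(q/t,q)$, found in \cite{AABN} and derived in \cite{Mov}.

By Lemma \ref{L:semi} the coefficients of $Z$ can be computed by counting the monomials $\lambda^{-f}\lambda^c$ of Section \ref{S:bound} with signs. This provides a check on the normalizations. In weight $(0,1)$ the count is $1402-1556+200=46$, which is the dimension of $\mathfrak{so}_{10}\oplus\C$ and agrees with the expansion in \cite{AABN,Mov}.

\appendix
\section{Standard facts about local cohomology}
\paragraph{(A1) \v Cech complexes}
Let $\fc\subset P$ be generated by a set $X$ of variables, and put $C_\fc=\bigotimes_{x\in X}(P\to P[x^{-1}])$. Then $H^j_\fc(M)=H^j(C_\fc\otimes_PM)$ \cite[Lecture 7]{Tw}. The complex $C_\fc$ is flat, and its only cohomology $T_\fc$ lies in degree $|X|$. Hence
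\[H^j_\fc(M)=\Tor^P_{|X|-j}(M,T_\fc).\]
A basis of $T_\fc$ consists of the Laurent monomials whose exponents are negative on $X$ and nonnegative elsewhere. For $\fc=\fm,\fa,\fb$ its weight spaces are finite-dimensional. For $\fm$ this is seen from the degree $a$. For $\fa$ and $\fb$ it is seen from the degree $a+2u$, which is negative on the generators of $\fa$ and positive on those of $\fb$. So $H^j_\fc(M)$ has finite-dimensional weight spaces for every finitely generated $M$.

\paragraph{(A2) Local duality}
(See \cite[Sections 3.3, 3.5, 3.6]{BH} and \cite[Section 6]{Gr}.) A finitely generated positively graded algebra $R$ is Cohen--Macaulay of dimension $d$ if and only if $H^j_\fm(R)\ne0$ exactly for $j=d$. In that case $\omega=H^d_\fm(R)^\vee$ is a maximal Cohen--Macaulay module, so it is torsion-free when $R$ is a domain. Such an $R$ is Gorenstein if and only if $\omega$ is free on one generator $\res$. Then, for every finitely generated graded $M$, the map $\xi\mapsto\res\circ\xi$ is an isomorphism $\Ext^j_R(M,R)\to H^{d-j}_\fm(M)^\vee$.

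\paragraph{(A3) Hochster's formula}
(See \cite[Theorem 5.3.8]{BH}.) Let $\C[\Delta]$ be the Stanley--Reisner ring of a finite simplicial complex. The module $H^j_\fm(\C[\Delta])$ lives in the multidegrees $-f$, where $f\ge0$ and the support $F$ of $f$ is a face of $\Delta$. In such a multidegree its dimension is that of $\widetilde H^{j-|F|-1}(\mathrm{link}\,F;\C)$.

\paragraph{(A4) The first nonzero group}
Let $R$ be Noetherian, and suppose that $H^j_\fc(M)=0$ for $j<k$. Then evaluation on $1\in H^0_\fc(R/\fc)$ identifies $\Ext^k_R(R/\fc,M)$ with the annihilator of $\fc$ in $H^k_\fc(M)$. To see this, note that the $\fc$-torsion of an injective resolution of $M$ is a complex of injective modules. It is exact, hence split, in degrees below $k$. Now apply $\mathrm{Hom}_R(R/\fc,-)$.

\begin{thebibliography}{99}
\bibitem{AABN} Y.~Aisaka, E.~A.~Arroyo, N.~Berkovits and N.~Nekrasov. Pure spinor partition function and the massive superstring spectrum. \emph{JHEP} 0808:050, 2008.
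\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay rings}. Cambridge University Press, 1993.
\bibitem{CCHS} M.~Chardin, S.~D.~Cutkosky, J.~Herzog and H.~Srinivasan. Duality and tameness. arXiv:0704.0102.
\bibitem{Gr} R.~Hartshorne. \emph{Local cohomology. A seminar given by A.~Grothendieck}. Lecture Notes in Mathematics 41, Springer, 1967.
\bibitem{HR} J.~Herzog and A.~Rahimi. Local duality for bigraded modules. arXiv:math/0604587.
\bibitem{Hibi} T.~Hibi. Distributive lattices, affine semigroup rings and algebras with straightening laws. \emph{Adv. Stud. Pure Math.} 11:93--109, 1987.
\bibitem{Tw} S.~B.~Iyengar, G.~J.~Leuschke, A.~Leykin, C.~Miller, E.~Miller, A.~K.~Singh and U.~Walther. \emph{Twenty-four hours of local cohomology}. American Mathematical Society, 2007.
\bibitem{Mov} M.~V.~Movshev. Local algebra and string theory. arXiv:1511.04743.
\bibitem{MovStr} M.~V.~Movshev. Straightened law for quantum isotropic Grassmannian $\mathrm{OGr}^+(5,10)$. arXiv:1110.5868.
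\bibitem{Q} D.~Quillen. Homotopy properties of the poset of nontrivial $p$-subgroups of a group. \emph{Adv. Math.} 28:101--128, 1978.
\bibitem{Sb} E.~Sbarra. Upper bounds for local cohomology for rings with given Hilbert function. \emph{Comm. Algebra} 29:5383--5409, 2001.
\bibitem{SS} F.~Sottile and B.~Sturmfels. A sagbi basis for the quantum Grassmannian. \emph{J. Pure Appl. Algebra} 158:347--366, 2001.
\bibitem{SW} P.~Spacek and C.~Wang. Chevalley polytopes and Newton--Okounkov bodies. arXiv:2411.10276.
\bibitem{St} R.~Stanley. Hilbert functions of graded algebras. \emph{Adv. Math.} 28:57--83, 1978.
\end{thebibliography}
\end{document}
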